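\documentclass[11pt, reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\X}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\sod}[1]{\langle #1\rangle}
\newcommand{\DC}{D^-\!\operatorname{Coh}}
\newcommand{\iHom}{R\underline{\operatorname{Hom}}}
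\newcommand{\RG}{R\underline{\Gamma}_{\cS}}
\DeclareMathOperator{\QC}{QC}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{A short proof of the structure theorem for derived $\Theta$-strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Halpern-Leistner's semiorthogonal decomposition of the derived category of a derived quotient stack along a $\Theta$-stratum. The decomposition comes from a single construction: a resolution by modified vector bundles, carried out modulo a Serre subcategory of sheaves of low weight. We also show that one weight condition in the original statement needs amending when the structure sheaf is unbounded.
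\end{abstract}

\maketitle

Let a reductive group $G$ act on a variety $X$ in characteristic $0$, and let $X^{ss}$ be the complement of a closed unstable stratum. A complex on $X^{ss}/G$ has many extensions to $X/G$, and the window theorem selects one by bounding its weights along the stratum. For smooth $X$ this goes back to \cite{Se, HL1, BFK}. Halpern-Leistner \cite[Theorem 2.1]{HL2} extended it to a derived quotient stack $\X$, with arbitrary singularities, containing a derived $\Theta$-stratum $\cS$. The result is a semiorthogonal decomposition
\begin{equation}\label{eqn:main}
\DC(\X)=\sod{\DC_\cS(\X)^{<w},\ \cG_w,\ \DC_\cS(\X)^{\geq w}},\qquad \cG_w\simeq \DC(\X^{ss}),
\end{equation}
together with a description of the graded pieces of the two outer factors.

The proof in \cite{HL2} first builds weight truncation functors on $\cS$. It transports them to complexes supported on $\cS$, using the cotangent complex and a filtration of $i^*i_*$, where $i$ is the inclusion of $\cS$. It then obtains the two outer projections as a limit and a colimit along a Koszul system. The later proof in \cite{HL3} also covers stacks that are not quotients, which we do not attempt. It uses an action of the monoid $\Theta$ on the stratum and a local structure theorem. For actions of $\Gm$ there are other approaches, by Yeung \cite{Ye} and by Chidambaram and Favero \cite{CF}.

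Our argument constructs no truncation functors and uses no cotangent complex. We single out an abelian category $\cN^{<w}$ of sheaves supported on $\cS$ and prove one approximation statement, Proposition \ref{prop:approx}: a complex that is coherent modulo $\cN^{<w}$ can be resolved, modulo $\cN^{<w}$, by objects of weights $\geq w$. The proof is the usual construction of a locally free resolution, except that each vector bundle is modified along the stratum before it is attached. Applied to an object of $\DC(\X)$, the proposition splits off the left factor of \eqref{eqn:main}. Applied to the pushforward of an object of $\DC(\X^{ss})$, it produces the lift to $\cG_w$. The right factor is what remains.

The proof of the theorem is complete at the end of Section \ref{sect:main}. Section \ref{sect:compare} matches our definitions with the original ones, and Section \ref{sect:multiple} records the formal passage to several strata and local quotient stacks.

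\begin{rem}
In \cite{HL2} the upper bound on weights is imposed through the right adjoint of $i_*$. We impose it on local cohomology. We prove that the two conditions agree when $\cO_\X$ has finitely many nonzero homology sheaves, so in particular for all classical and all quasi-smooth stacks. For general $\X$ a change is unavoidable: with the original condition the theorem fails already for $\Spec k[u]/\Gm$ with $u$ in degree $2$ (Example \ref{ex:counter}). Whenever the original statement is true, its categories are the ones used here (Proposition \ref{prop:compare}).
\end{rem}

\subsubsection*{Author's note}
The theorem and the derived stratum are Halpern-Leistner's. His later paper \cite{HL3} also works with local cohomology, and I claim no novelty for that formulation. Lemma \ref{lem:orth} and the filtration \eqref{eqn:filtration} are forms of Teleman's quantization argument \cite{Te}, as developed in \cite{HL1}. Lemma \ref{lem:tor} is an elementary substitute for the computation of $i^*i_*$ in \cite{HL2}. Removing an extreme weight by taking a cone is familiar from \cite{Se, HL1, BFK}. The closest precedent for Proposition \ref{prop:approx} is the construction of the window lift for graded rings by truncating the pushforward from the open locus, due to Orlov \cite{Or} and extended by Yeung \cite{Ye}. What I add is a version of that construction for any $G$ and any derived structure, and the deduction of the whole decomposition from it.

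\tableofcontents

\section{Definitions}\label{sect:defs}

We recall the setting of \cite[\S1]{HL2}, define the categories in \eqref{eqn:main}, and list the standard facts that we use.

\begin{notn}
The ground field $k$ has characteristic $0$. Complexes are graded homologically and functors are derived. A \emph{sheaf} is a quasi-coherent sheaf in degree $0$. The category $\DC\subset\QC$ consists of the complexes with coherent homology that are homologically bounded below, that is, the almost perfect complexes. In a semiorthogonal decomposition there are no maps from a factor to a factor on its left.
\end{notn}

Let $G$ act linearly on a smooth quasi-projective scheme $X$. Let $\cA=\cO_X[U_0,U_1,\ldots;d]$ be a semifree equivariant sheaf of CDGAs, where $U_n$ is a vector bundle of finite rank in degree $n$. Put $\X=R\Spec_X\cA/G$ and $\X'=X/G$, and let $p:\X\to\X'$ be the projection.

Let $S\subset X$ be a closed KN stratum \cite[Definition 2.2]{HL1}, with ideal $I$. It comes with a one-parameter subgroup $\lambda$, an open and closed subset $Z\subset X^\lambda$ with attracting locus $Y$, and a parabolic subgroup $P=L\ltimes P_u$. Here $L$ centralizes $\lambda$ and $P_u$ is unipotent. All weights are $\lambda$-weights, and the following properties hold.
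\begin{enumerate}[label=(S\arabic*)]
\item The projection $Y\to Z$ is affine and $P$-equivariant, with $P$ acting on $Z$ through $L$. The algebras $\cO_Y$ and $\cO(P_u)$ have weights $\leq0$, and their weight zero parts are $\cO_Z$ and $k$.
\item $S=G\times_PY$. It is smooth, and $\cS':=S/G=Y/P$.
\item The bundle $(I/I^2)|_Z$ has positive weights.
\end{enumerate}

\begin{defn}
Let $\cA_\lambda$ be the quotient of $\cA|_Y$ by the ideal generated by its sections of positive weight, and let $\cB$ be the weight zero part of $\cA_\lambda$. The \emph{derived $\Theta$-stratum} and its \emph{center} are
\[
\cS=R\Spec_Y\cA_\lambda/P,\qquad \Z=R\Spec_Z\cB/L.
\]
We write $i:\cS\to\X$ for the closed immersion, $j:\X^{ss}\to\X$ for its open complement, $\pi:\cS\to\Z$ for the projection and $\sigma:\Z\to\cS$ for its section. We put $r=i\circ\sigma$.
\end{defn}

Apart from its differential, $\cA_\lambda$ is the free $\cO_Y$-algebra on the bundles $(U_n|_Y)_{<1}$, the quotients of $U_n|_Y$ by the subbundles generated in positive weight. We may replace $X$ by $\Spec_X\Sym U_0$ and $Y$ by $\Spec_Y\Sym (U_0|_Y)_{<1}$. This preserves (S1)--(S3) and changes none of $\X,\cS,\Z$. So \emph{we assume that $U_0=0$}. Then $p$ is a closed immersion, and we regard sheaves on $\X$ as sheaves on $\X'$. A sheaf on $\X$ killed by $I$ is the same as a sheaf on $\cS$.

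Every $E\in\QC(\Z)$ is the direct sum of its weight components $E^v$, and $\DC(\Z)^v$ denotes the objects of weight $v$. A sheaf on $\cS$ or $\cS'$ is a graded $\cO_Z$-module, so it has weights too. If it is coherent, then by (S1) its weights are bounded above and its top weight survives restriction to $Z$.

\begin{defn}
Let $\cN^{<w}$ be the category of sheaves on $\X'$, set-theoretically supported on $\cS'$, such that every subquotient killed by $I$ has weights $<w$. A sheaf is \emph{$w$-finite} if it has a coherent subsheaf with quotient in $\cN^{<w}$.
\end{defn}

The category $\cN^{<w}$ is closed under subquotients, extensions and colimits. A coherent sheaf supported on $\cS'$ lies in $\cN^{<w}$ for $w\gg0$, and $\bigcap_w\cN^{<w}=0$. The $w$-finite sheaves are also closed under subquotients and extensions. (For an extension, lift the coherent subsheaf of the quotient to a coherent subsheaf of the middle term.)

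\begin{defn}\label{defn:cats}
Write $\D=\DC(\X)$. Call $C\in\QC(\X)$ \emph{$w$-negligible} if all of its homology sheaves lie in $\cN^{<w}$. Set
\begin{gather*}
\D^{\geq w}=\{F\in\D \mid r^*F\text{ has weights}\geq w\},\qquad
\D^{<w}=\{F\in\D\mid \RG F\text{ is $w$-negligible}\},\\
\cG_w=\D^{\geq w}\cap\D^{<w}.
\end{gather*}
A subscript $\cS$ denotes the objects set-theoretically supported on $\cS$. Thus $\D_\cS^{<w}$ consists of the $w$-negligible objects of $\D$. We put $\D_\cS^w=\D_\cS^{\geq w}\cap\D_\cS^{<w+1}$.
\end{defn}

We use four standard facts.
\begin{enumerate}[label=(\Alph*)]
\item \emph{D\'evissage.} Every complex is the limit of its truncations $\tau_{\leq n}$. Every sheaf is the union of its coherent subsheaves, and coherent sheaves extend from open substacks. For $F$ almost perfect, $\Ext^q(F,-)$ commutes with filtered colimits of sheaves.

\item \emph{Vector bundles.} On the quotient of a quasi-projective scheme by a linear action, objects of $\QC$ are represented by complexes of sheaves \cite{BFN,HNR}, and coherent sheaves are quotients of vector bundles \cite{Th}. Covering a coherent sheaf of cycles by a vector bundle gives the following, for any stack affine over such a quotient. If $M$ is a complex and $H\subset H_n(M)$ is coherent, then there are a vector bundle $V$, pulled back from the quotient, and a map $V[n]\to M$ whose image in $H_n(M)$ is $H$.

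\item \emph{Minimal resolutions.} Let $A$ be a connective noetherian CDGA with a weight grading. Suppose that $H_0(A)$ is graded local, with residue field $\kappa$ in weight $0$. Then an almost perfect graded module $M$ has a semifree resolution whose generators form a homogeneous basis of $H_*(\kappa\otimes_AM)$. In particular $M=0$ if $\kappa\otimes_AM=0$.

\item \emph{Local cohomology.} Let $i':\cS'\to\X'$ be the inclusion and $N=(I/I^2)^\vee$ its normal bundle. For $M\in\QC(\X')$ we have $R\underline{\Gamma}_{\cS'}M=\colim_n\Gamma_nM$, where $\Gamma_nM=\iHom(\cO_X/I^n,M)$. Since $I^n/I^{n+1}=\Sym^n N^\vee$,
\begin{equation}\label{eqn:filtration}
\operatorname{Cone}(\Gamma_nM\to\Gamma_{n+1}M)\simeq i'_*(\Sym^nN\otimes i'^!M).
\end{equation}
By (S3), $\Sym^nN$ has weights $\leq-n$.
\end{enumerate}

\section{The structure theorem}\label{sect:main}

\begin{thm}\label{thm:main}
Let $w\in\mathbb Z$.
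\begin{enumerate}
\item There is a semiorthogonal decomposition $\D=\sod{\D_\cS^{<w},\cG_w,\D_\cS^{\geq w}}$, and $j^*:\cG_w\to\DC(\X^{ss})$ is an equivalence.
\item We have $\D_\cS=\sod{\D_\cS^{<w},\D_\cS^{\geq w}}$. As $w$ varies these form a complete baric decomposition: the left factors increase, the right factors decrease, and $\bigcap_w\D_\cS^{<w}=\bigcap_w\D_\cS^{\geq w}=0$.
\item The functor $i_*\pi^*:\DC(\Z)^w\to\D$ is fully faithful, with essential image $\D_\cS^w$.
\end{enumerate}
\end{thm}

We begin with a vanishing statement and a finiteness statement.

\begin{lem}\label{lem:orth}
If $F\in\D^{\geq w}$ and $C$ is $w$-negligible, then $\RHom(F,C)=0$. In particular, if $F\neq0$, then the lowest nonzero homology sheaf of $F$ is not in $\cN^{<w}$.
\end{lem}

\begin{proof}
By (A) we may assume that $C$ is homologically bounded above. As $F$ is bounded below, each $\Ext^q(F,C)$ then involves only finitely many homology sheaves of $C$, so we may assume that $C$ is a sheaf. By (A) again we may take $C$ coherent. Filtering by powers of $I$, we may take $C$ to be a sheaf on $\cS$ with weights $<w$. Then
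\[
\RHom_\X(F,i_*C)=R\Gamma(\cS,\iHom_\cS(i^*F,C)).
\]
By (C), over the local ring of each closed point of $Z$, the complex $i^*F$ has a resolution with generators of weights $\geq w$. So the homology sheaves of $\iHom_\cS(i^*F,C)$ have negative weights.

A sheaf $H$ on $Y/P$ with negative weights has no cohomology. Indeed, its pushforward to $Z/L$ is computed by the group cohomology complex $H\otimes\cO(P_u)^{\otimes\bullet}$, which has negative weights by (S1). On $Z/L$ only weight zero contributes to cohomology. This proves the first claim. The second follows because $F$ has a nonzero map to a shift of its lowest nonzero homology sheaf.
\end{proof}

\begin{lem}\label{lem:finite}
If $F\in\DC(\X^{ss})$, then $j_*F$ is homologically bounded below and has $w$-finite homology.
\end{lem}

\begin{proof}
The functor $j_*$ has finite cohomological dimension, so we may assume that $F$ is a coherent sheaf. Extend it to a coherent sheaf $M$ on $\X'$. It is enough to show that $R\underline\Gamma_{\cS'}M$ has $w$-finite homology. Since $X$ is smooth, $\Gamma_nM$ and $i'^!M$ are bounded with coherent homology. Let $b$ be an upper bound for the weights of the homology of $i'^!M$, and take $n>b-w$. By \eqref{eqn:filtration}, the cone of $\Gamma_nM\to R\underline\Gamma_{\cS'}M$ has homology in $\cN^{<w}$.
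\end{proof}

The next two lemmas show how to remove the lowest weight from a complex.

\begin{lem}\label{lem:tor}
Let $M\in\DC(\cS)$, and suppose that $\sigma^*M$ has weights $\geq v$. Then the counit $r^*i_*M\to\sigma^*M$ is an isomorphism in weights $\leq v$.
\end{lem}

\begin{proof}
Both sides are almost perfect, so it suffices to compare their fibers at a closed point $z\in\Spec_Z H_0(\cB)$, with residue field $\kappa$. Take a $\lambda$-stable affine neighborhood of $z$ in $X$, and invert the functions of weight zero that do not vanish at $z$. This gives a graded local ring $R$, over which $i$ corresponds to a surjection of CDGAs $A\to\bar A$. We must study the map $\kappa\otimes_AM\to\kappa\otimes_{\bar A}M$.

Write $\sharp$ for forgetting the differential. The algebra $A^\sharp$ is free over $R$. We obtain $\bar A^\sharp$ from it by killing a regular sequence that generates $I$, together with some of the free generators. By (S3) and the definition of $\cA_\lambda$, all of these elements can be chosen homogeneous of positive weight. Let $W$ be the graded $\kappa$-vector space with these elements as a basis. The Koszul resolution gives $\Tor^{A^\sharp}(\kappa,\bar A^\sharp)=\Sym(W[1])$.

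By (C) we may take $M$ semifree over $\bar A$, with generators of weights $\geq v$. Then the map
\[
\Tor^{A^\sharp}(\kappa,M^\sharp)=\Sym(W[1])\otimes_\kappa(\kappa\otimes_{\bar A^\sharp}M^\sharp)\longrightarrow \kappa\otimes_{\bar A^\sharp}M^\sharp=\Tor^{\bar A^\sharp}(\kappa,M^\sharp)
\]
is the projection to $\Sym^0$, and so is an isomorphism in weights $\leq v$. This is the map on first pages of the spectral sequences of the bar complexes computing $\kappa\otimes_AM$ and $\kappa\otimes_{\bar A}M$. They converge because the algebras are connective and $M$ is bounded below.
\end{proof}

\begin{lem}\label{lem:peel}
Let $E\in\DC(\Z)^v$ and put $\Delta E=i_*\pi^*E$. Then $\Delta E\in\D_\cS^v$, and for $F\in\D^{\geq v}$ the counit $\epsilon:r^*\Delta E\to E$ induces an isomorphism
\begin{equation}\label{eqn:adjunction}
\RHom(F,\Delta E)\simeq\RHom(r^*F,E).
\end{equation}
Consequently, every $F\in\D^{\geq v}$ has a map to $\Delta((r^*F)^v)$ whose fiber lies in $\D^{\geq v+1}$.
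\end{lem}

\begin{proof}
Consider the unit $\pi^*E\to\sigma_*\sigma^*\pi^*E=\sigma_*E$. As a map of graded complexes on $Z$, it has the form
\[
\cA_\lambda\otimes_\cB E\longrightarrow\cO(P_u)\otimes_kE.
\]
Both sides have weights $\leq v$, and in weight $v$ the map is the identity of $E$. Hence $\Delta E\in\D_\cS^{<v+1}$, and the cone of $\Delta E\to r_*E$ is $v$-negligible. Lemma \ref{lem:orth} now gives \eqref{eqn:adjunction}. By Lemma \ref{lem:tor}, $\epsilon$ is an isomorphism in weights $\leq v$, so $\Delta E\in\D^{\geq v}$.

For the last claim, take $E=(r^*F)^v$ and let $F\to\Delta E$ correspond to the projection $r^*F\to E$. Both this projection and $\epsilon$ are isomorphisms in weights $\leq v$. Hence so is $r^*F\to r^*\Delta E$.
\end{proof}

We now come to the main construction.

\begin{prop}\label{prop:approx}
Let $M\in\QC(\X)$ be homologically bounded below, with $w$-finite homology. Then there is an exact triangle $F\to M\to C$ with $F\in\D^{\geq w}$ and $C$ $w$-negligible.
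\end{prop}

\begin{proof}
First let $V$ be a vector bundle. Then $r^*V$ has finitely many weights. Removing those below $w$ one at a time by Lemma \ref{lem:peel}, we obtain a map $V^+\to V$ with $V^+\in\D^{\geq w}$ and with $w$-negligible cone. The homology of $V^+$ in negative degrees lies in $\cN^{<w}$, so $V^+$ is connective by Lemma \ref{lem:orth}.

In general we may assume that $M$ is connective. We construct maps $M=M_0\to M_1\to\cdots$ such that $M_n$ has $w$-finite homology and $H_q(M_n)\in\cN^{<w}$ for $q<n$. Given $M_n$, use (B) to choose a map $V_n[n]\to M_n$ whose cokernel on $H_n$ lies in $\cN^{<w}$. The composite $V_n^+[n]\to M_n$ has the same property, and we let $M_{n+1}$ be its cone. Since $V_n^+$ is connective, this step leaves $H_q$ unchanged for $q<n$ and replaces $H_n$ by that cokernel. The homology remains $w$-finite.

The colimit $C=\colim M_n$ is $w$-negligible. The fiber $F$ of $M\to C$ is the colimit of a sequence that starts at $0$ and has successive cones $V_n^+[n]$. These lie in $\D^{\geq w}$, and their connectivity tends to infinity. So $F$ is almost perfect and $r^*F$ has weights $\geq w$.
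\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Let $F\in\D^{\geq w}$ and $F'\in\D^{<w}$. Lemma \ref{lem:orth} and the triangle $\RG F'\to F'\to j_*j^*F'$ give
\begin{equation}\label{eqn:quant}
\RHom(F,F')\simeq\RHom(j^*F,j^*F').
\end{equation}
The right side vanishes if either object is supported on $\cS$. So the three categories are semiorthogonal, and $j^*$ is fully faithful on $\cG_w$.

Let $F^\circ\in\DC(\X^{ss})$. By Lemma \ref{lem:finite}, Proposition \ref{prop:approx} applies to $j_*F^\circ$ and gives a triangle $\tilde F\to j_*F^\circ\to C$. Then $j^*\tilde F\simeq F^\circ$ and $\RG\tilde F\simeq C[-1]$. So $\tilde F\in\cG_w$, and $j^*:\cG_w\to\DC(\X^{ss})$ is an equivalence.

Now let $F\in\D$. Proposition \ref{prop:approx} gives a triangle
\begin{equation}\label{eqn:triangle}
F_1\to F\to C,\qquad F_1\in\D^{\geq w},\quad C\in\D_\cS^{<w}.
\end{equation}
Choose $\tilde F\in\cG_w$ and an isomorphism $j^*F_1\simeq j^*\tilde F$. By \eqref{eqn:quant} it extends to a map $F_1\to\tilde F$, whose fiber lies in $\D_\cS^{\geq w}$. Thus the three categories generate $\D$.

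(2) If $F$ is supported on $\cS$, then so is $F_1$ in \eqref{eqn:triangle}. This gives the decomposition, and the factors are nested by definition. We have $\bigcap_w\D_\cS^{<w}=0$ because $\bigcap_w\cN^{<w}=0$. If $F\in\D_\cS$ is nonzero, then its lowest nonzero homology sheaf lies in some $\cN^{<w}$, so $F\notin\D^{\geq w}$ by Lemma \ref{lem:orth}.

(3) For $E',E\in\DC(\Z)^w$, the composite
\[
\RHom(E',E)\to\RHom(\Delta E',\Delta E)\simeq\RHom(r^*\Delta E',E)
\]
is precomposition with $\epsilon:r^*\Delta E'\to E'$. This is an isomorphism because $\epsilon$ is one in weight $w$. So $\Delta$ is fully faithful, and it lands in $\D_\cS^w$ by Lemma \ref{lem:peel}. If $F\in\D_\cS^w$, then the fiber of $F\to\Delta((r^*F)^w)$ lies in $\D_\cS^{\geq w+1}\cap\D_\cS^{<w+1}=0$.
\end{proof}

\begin{rem}
In Proposition \ref{prop:approx} one could construct $V^+$ on the smooth stack $\X'$ and pull it back. So parts (1) and (2) need Lemmas \ref{lem:tor} and \ref{lem:peel} only for a smooth stratum in a smooth stack. The derived structure on $\cS$ matters only for part (3).
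\end{rem}

\section{Comparison with the original weight conditions}\label{sect:compare}

In \cite{HL2}, $\Perf(\cS)^{\geq w}$ and $\Perf(\cS)^{<w}$ denote the perfect complexes whose pullback along $\sigma$ has the indicated weights. The stable subcategories they generate under colimits are $\QC(\cS)^{\geq w}$ and $\QC(\cS)^{<w}$. The conditions imposed there on $F\in\D$ are
\[
i^*F\in\QC(\cS)^{\geq w}\qquad\text{and}\qquad i^{Q!}F\in\QC(\cS)^{<w},
\]
where $i^{Q!}$ is the right adjoint of $i_*:\QC(\cS)\to\QC(\X)$.

\begin{prop}\label{prop:compare}
Let $F\in\D$.
\begin{enumerate}
\item $F\in\D^{\geq w}$ if and only if $i^*F\in\QC(\cS)^{\geq w}$.
\item If $F\in\D^{<w}$, then $i^{Q!}F\in\QC(\cS)^{<w}$. The converse holds if $\cO_\X$ has finitely many nonzero homology sheaves.
\item For any $\X$ for which the original conditions yield a semiorthogonal decomposition \eqref{eqn:main}, its factors are those of Theorem \ref{thm:main}.
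\end{enumerate}
\end{prop}

\begin{lem}\label{lem:stratum}
We have $\QC(\cS)=\sod{\QC(\cS)^{<w},\QC(\cS)^{\geq w}}$. The left factor consists of the complexes whose homology has weights $<w$. The right factor contains every $M\in\DC(\cS)$ such that $\sigma^*M$ has weights $\geq w$.
\end{lem}

\begin{proof}
Let $\mathcal H$ be the category of complexes whose homology has weights $<w$. It is closed under colimits and contains $\Perf(\cS)^{<w}$ by (C), so it contains $\QC(\cS)^{<w}$. By Lemma \ref{lem:orth} with $\X=\cS$, it is right orthogonal to every $M$ as in the statement, and hence to $\QC(\cS)^{\geq w}$.

The stack $\cS$ is affine over $Z/P$, so by (B) the pullbacks of vector bundles on $Z/P$ generate $\QC(\cS)$. In such a bundle the weights $\geq w$ form a $P$-stable subbundle, so the generators decompose as required. The objects that decompose form a stable subcategory closed under colimits, which is therefore all of $\QC(\cS)$. The remaining claims hold because each factor is the orthogonal of the other.
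\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
Part (1) follows from Lemma \ref{lem:stratum} and the fact that $\sigma^*$ preserves colimits.

For (2), let $F\in\D^{<w}$ and $M\in\Perf(\cS)^{\geq w}$. Then $i_*M\in\D_\cS^{\geq w}$ by Lemma \ref{lem:tor}, so $\RHom(M,i^{Q!}F)=0$ by \eqref{eqn:quant}. Lemma \ref{lem:stratum} gives $i^{Q!}F\in\QC(\cS)^{<w}$.

Conversely, suppose that $\cO_\X$ is bounded and $i^{Q!}F\in\QC(\cS)^{<w}$. Take $M\in\Perf(\cS')^{\geq w}$ and put $Q=p^*i'_*M$. Lemma \ref{lem:tor}, applied to $\X'$, shows that $Q\in\D_\cS^{\geq w}$. Also $Q$ is perfect, hence bounded, so $Q\in\D_\cS^{<u}$ for some $u$. By Theorem \ref{thm:main}, $Q$ is a finite extension of objects $i_*\pi^*E$ with $E$ of weight at least $w$. Each such $\pi^*E$ lies in $\QC(\cS)^{\geq w}$, so
\[
\RHom(M,i'^!p_*F)=\RHom(Q,F)=0.
\]
By Lemma \ref{lem:stratum} for $\cS'$, the homology of $i'^!p_*F$ has weights $<w$. Now \eqref{eqn:filtration} shows that $\RG F$ is $w$-negligible.

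For (3), parts (1) and (2) show that each factor in Theorem \ref{thm:main} is contained in its original counterpart. Two semiorthogonal decompositions related in this way coincide.
\end{proof}

So for bounded $\cO_\X$, Theorem \ref{thm:main} is exactly \cite[Theorem 2.1]{HL2}. Without some hypothesis on $\cO_\X$, the original upper bound is too weak.

\begin{ex}\label{ex:counter}
Let $X=S$ be a point, $G=\Gm$ and $\lambda=\mathrm{id}$. Let $\cA=k[u]$, with $u$ of degree $2$ and weight $1$, and $du=0$. Then $\X$ is finitely presented, $\cS=\Z=B\Gm$, and $\X^{ss}$ is empty. The complex $i^*\cO_\X=k$ has weight $0$. Since $k$ is the cone of multiplication by $u$, the complex $i^{Q!}\cO_\X=\RHom_{k[u]}(k,k[u])$ is one-dimensional of weight $-1$. With the original conditions, the nonzero object $\cO_\X$ would therefore lie in $\cG_0$, although $\DC(\X^{ss})=0$. With Definition \ref{defn:cats}, it lies in no $\D^{<w}$.
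\end{ex}

\section{Several strata, and local quotient stacks}\label{sect:multiple}

The argument of this section is the formal one of \cite[\S2]{HL1} and \cite[\S4]{HL2}. We include it to show that it runs with our definitions.

The closed points of the center give maps $(B\Gm)_\kappa\to\X$ through $\lambda$, which we call the \emph{graded points} of the stratum. Both weight conditions can be tested on them. An object lies in $\D^{\geq w}$ exactly when its pullbacks to the graded points have weights $\geq w$. A sheaf supported on $\cS$ lies in $\cN^{<w}$ exactly when the ordinary fibers of its coherent subsheaves at the graded points have weights $<w$, because the top weight of a coherent sheaf on $\cS$ survives in some fiber.

Say that a closed substack $\cS\subset\X$ is \emph{locally a derived $\Theta$-stratum} if $\X$ has a Zariski cover with two properties. First, every finite intersection that meets $\cS$ is a global quotient in which $\cS$ is a derived $\Theta$-stratum. Second, the inclusions among these intersections take graded points to graded points. We then impose the weight conditions on each member of the cover. If $\X$ is not quasi-compact, $\DC(\X)$ means the locally almost perfect complexes.

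\begin{cor}
Let $\X^{ss}=\X_0\subset\X_1\subset\cdots$ be a finite or infinite exhaustion of $\X$ by open substacks. Suppose that $\X_n\setminus\X_{n-1}$ is the support of a closed substack $\cS_n\subset\X_n$ that is locally a derived $\Theta$-stratum. Given integers $w=(w_n)$, define $\D^{\geq w}$ and $\D^{<w}$ by imposing the bound $w_n$ on $F|_{\X_n}$ along $\cS_n$ for every $n$. Let $\cG_w$ be their intersection and put $\X^{us}=\X\setminus\X^{ss}$. Then
\[
\DC(\X)=\sod{\D_{\X^{us}}^{<w},\cG_w,\D_{\X^{us}}^{\geq w}},
\]
and restriction gives an equivalence $\cG_w\simeq\DC(\X^{ss})$.
\end{cor}

\begin{proof}
If the functors in a diagram of stable $\infty$-categories respect given semiorthogonal decompositions, then they commute with the projections, and the limit is decomposed by the limits of the factors. The description by graded points shows that this applies to the \v{C}ech nerve of the cover. Theorem \ref{thm:main} therefore gives the result for one stratum.

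Write the decomposition along $\cS_n$ as $\DC(\X_n)=\sod{\mathsf A,\mathsf G,\mathsf B}$. By semiorthogonality, $\sod{\mathsf A,\mathsf G}$ and $\sod{\mathsf G,\mathsf B}$ consist of the objects satisfying the upper and the lower bound along $\cS_n$, respectively. By induction, $\mathsf G\simeq\DC(\X_{n-1})$ has a decomposition $\sod{\mathsf A',\mathsf G',\mathsf B'}$. An object lies in $\sod{\mathsf A,\mathsf A'}$ exactly when it satisfies the upper bound along $\cS_n$ and its restriction to $\X_{n-1}$ lies in $\mathsf A'$. The same reasoning describes $\mathsf G'$ and $\sod{\mathsf B',\mathsf B}$, which proves the claim for $\X_n$. Restriction to $\X_{n-1}$ respects these decompositions, so we may pass to the limit over $n$.
\end{proof}

\end{document}
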